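\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\dom}{\mathbf{dom}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{A Single Deletion Rule for Super-Stable Common Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Super-stable common independent sets extend super-stable matchings from
bipartite graphs to pairs of matroids.
Kamiyama proved that one can find such a set, or certify that none exists,
in polynomial time.
We give a short proof of his theorem.
The algorithm repeats one deletion rule, and its analysis consists of
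two closure arguments and one chain of rank inequalities.
The proof applies to preferences given by arbitrary partial orders,
and in particular to preferences with ties.
\end{abstract}

\section{Introduction}

Two extensions of the stable matching model of Gale and Shapley~\cite{GS62}
meet in the problem studied here.
One allows ties in the preferences.
Irving~\cite{I94} called a matching super-stable if, in every pair outside it,
at least one agent strictly prefers the current partner, and he showed how to
decide efficiently whether such a matching exists.
The other, due to Fleiner~\cite{F03}, keeps the preferences strict and replaces
matchings by common independent sets of two matroids.

Kamiyama~\cite{K22} combined these extensions and solved the resulting
super-stable common independent set problem in polynomial time.
His algorithm has two subroutines and alternates between two rejection loops.
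Its analysis takes nineteen lemmas and relies on matroid minors and repeated
circuit elimination.\footnote{All numbering in references to \cite{K22}
follows the arXiv version.}

In this paper, we prove the same theorem from three short lemmas, using only
textbook properties of rank and closure.
Two choices account for the saving.
First, we define domination through closure, for all sets and not just
independent ones.
Domination is then monotone, and transitivity of closure takes the place of
circuit elimination.
Second, we let rejected elements go on forming circuits.
One deletion rule then suffices, and the algorithm has to remember only
the set of surviving elements.
The same three lemmas also verify the original algorithm of \cite{K22}
(see Appendix~\ref{appendix:original}, which the main proof does not use).

\subsection{Related work}

The strategy of deleting pairs that lie in no super-stable matching and then
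examining a single candidate is due to Irving~\cite{I94}.
It was carried over to the many-to-one model by
Irving, Manlove, and Scott~\cite{IMS00}, and to student-project allocation by
Olaosebikan and Manlove~\cite{OM22}.
For matchings, super-stability is known to remain tractable under partial
orders (see, e.g., Cseh and Juhos~\cite{CJ18}).

The work closest to ours is \cite{K22}.
From it we take the choice function $\Ch_{\rD}$, the removal of worst elements
of circuits, and the plan of showing that deletions are safe and then comparing
sizes.
Our Lemmas~\ref{lemma:greedy}, \ref{lemma:delete}, and \ref{lemma:count} play the
roles of its Lemmas~8--10, 18, and 19, respectively, and are proved from scratch.
The view of deferred acceptance as a monotone iteration comes from
Fleiner~\cite{F03}, and keeping rejected offers under consideration is also
familiar from the cumulative offer process of Hatfield and Milgrom~\cite{HM05}.
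Our rank inequalities adapt the usual counting proof of the rural hospitals
theorem, whose matroid version for strict preferences is in \cite{F03}.

Kamiyama later treated strong stability under a matroid constraint~\cite{K22b}
and a common generalization of strong stability and super-stability for two
matroids~\cite{K26}.
The latter result contains the theorem of \cite{K22}, but it draws on matroid
intersection as well as minors and circuit elimination.
Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY22} studied weak stability for matroids with
partial orders.

\section{Preliminaries}

We abbreviate $X \cup \{e\}$ to $X + e$ and $X \setminus \{e\}$ to $X - e$.

Let $\bM = (E,\cI)$ be a matroid with finite ground set $E$ and family $\cI$ of
independent sets.
Its \emph{circuits} are its inclusion-wise minimal dependent sets.
The \emph{rank} $\rk(X)$ of $X \subseteq E$ is the largest size of an independent
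subset of $X$, and the \emph{closure} of $X$ is
$\cl(X) := \{e \in E \mid \rk(X + e) = \rk(X)\} \supseteq X$.
We use the following standard facts (see \cite[Chapter~1]{O11}).
\begin{description}
\item[(M1)]
If $Y \subseteq \cl(X)$, then $\cl(Y) \subseteq \cl(X)$ and $\rk(Y) \le \rk(X)$.
\item[(M2)]
An element $e \notin X$ lies in $\cl(X)$ if and only if
$e \in C \subseteq X + e$ for some circuit $C$.
When $X$ is independent, such a circuit is unique, and it is called the
\emph{fundamental circuit} of $e$ for $X$.
\end{description}

Let $\succ$ be a strict partial order on $E$, that is, an irreflexive and
transitive relation.
An element $e \in X$ is \emph{$\succ$-minimal} (resp., \emph{$\succ$-maximal})
in $X$ if no $f \in X$ satisfies $e \succ f$ (resp., $f \succ e$).
By finiteness, every non-empty set has elements of both kinds, and if $e$ is the
only $\succ$-minimal element of $X$, then $f \succ e$ for all $f \in X - e$.

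\subsection{Problem formulation}

The input consists of a matroid $\bM_{\rS} = (E,\cI_{\rS})$ and a strict partial
order $\succ_{\rS}$ on $E$ for each $\rS \in \{\rD,\rH\}$.
The matroids are given by polynomial-time independence oracles, and
$\rk_{\rS}$ and $\cl_{\rS}$ denote rank and closure in $\bM_{\rS}$.
The setting of \cite{K22} is the special case in which the matroids have no loops
and each $\succ_{\rS}$ is the strict part of a complete and transitive relation.

For every subset $X \subseteq E$, the set of elements \emph{dominated} by $X$ is
\begin{equation*}
\dom_{\rS}(X) :=
\big\{e \in E \;\big|\; e \in \cl_{\rS}(\{f \in X \mid f \succ_{\rS} e\})\big\}.
\end{equation*}
If $I \in \cI_{\rS}$, then (M2) shows that $e \in \dom_{\rS}(I)$ exactly when
$e \notin I$, the set $I + e$ is dependent, and every other element $f$ of the
fundamental circuit of $e$ satisfies $f \succ_{\rS} e$.
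On independent sets, our definition therefore agrees with that of \cite{K22}.

A set $I$ is a \emph{super-stable common independent set}, or a
\emph{super-stable set} for short, if
\begin{equation*}
I \in \cI_{\rD} \cap \cI_{\rH}
\quad \text{and} \quad
E \setminus I = \dom_{\rD}(I) \cup \dom_{\rH}(I).
\end{equation*}
The inclusion $\supseteq$ in the second condition follows from the first condition.
The \emph{super-stable common independent set problem} asks us to return a
super-stable set if there is one, and \textbf{null} otherwise.

\subsection{Basics of domination}

In this subsection, we fix $\rS$ and omit it from the notation.
By (M1), domination is monotone:
\begin{equation} \label{eq:monotone}
X \subseteq Y \ \Longrightarrow \ \dom(X) \subseteq \dom(Y).
\end{equation}
The next lemma is a form of the standard argument for the greedy algorithm.

\begin{lemma} \label{lemma:greedy}
Let $F \subseteq E$ and $I := F \setminus \dom(F)$.
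Then $\dom(F) \subseteq \dom(I)$ and $F \subseteq \cl(I)$.
\end{lemma}
\begin{proof}
Suppose that $\dom(F) \setminus \dom(I)$ is non-empty, and let $e$ be
$\succ$-maximal in it.
Every $f \in F$ with $f \succ e$ lies in $I \cup \dom(F)$, and hence in
$I \cup \dom(I)$ by the choice of $e$.
By transitivity of $\succ$, all these elements $f$ belong to
$\cl(\{g \in I \mid g \succ e\})$.
Since $e \in \dom(F)$, (M1) puts $e$ in this closure too.
That is, $e \in \dom(I)$, a contradiction.
This proves the first inclusion, which in turn gives
$F \subseteq I \cup \dom(I) \subseteq \cl(I)$.
\end{proof}

\section{Algorithm} \label{section:algorithm}

For $F \subseteq E$, let
\begin{equation*}
P(F) := E \setminus \dom_{\rD}(F), \qquad
\Ch_{\rD}(F) := F \cap P(F) = F \setminus \dom_{\rD}(F).
\end{equation*}
In the language of deferred acceptance, the set $F$ in Algorithm~\ref{alg:main}
consists of the elements not yet rejected, $P(F)$ consists of all proposals made
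so far, and $\Ch_{\rD}(F)$ consists of those still held.
Note that the circuit in Line~2 need not be contained in $F$.

\begin{algorithm}[h]
Set $F := E$.\\
\While{\normalfont some $e \in F$ is $\succ_{\rH}$-minimal in a circuit
$C \subseteq P(F)$ of $\bM_{\rH}$}
{
Choose any such $e$, and set $F := F - e$.
}
Output $\Ch_{\rD}(F)$ if it is a super-stable set, and \textbf{null} otherwise.
\caption{The deletion algorithm}
\label{alg:main}
\end{algorithm}

By (M2), an element $e \in F$ satisfies the condition in Line~2 if and only if
\begin{equation*}
e \in P(F)
\quad \text{and} \quad
e \in \cl_{\rH}(\{f \in P(F) - e \mid e \not\succ_{\rH} f\}).
\end{equation*}
Thus each evaluation of Line~2, including the computation of $P(F)$, takes
$O(|E|)$ tests of the form $e \in \cl_{\rS}(X)$, and so does the final check.
Each test takes $O(|E|)$ oracle calls, since ranks can be computed greedily.
As there are at most $|E|$ deletions, Algorithm~\ref{alg:main} runs in polynomial
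time and makes $O(|E|^3)$ oracle calls.

\section{Correctness}

If $K$ is a super-stable set and $K \subseteq F \subseteq E$, then
\eqref{eq:monotone} gives
\begin{equation} \label{eq:key}
P(F) \subseteq E \setminus \dom_{\rD}(K) \subseteq K \cup \dom_{\rH}(K).
\end{equation}
Both lemmas of this section rest on this inclusion.

\begin{lemma} \label{lemma:delete}
Suppose that $F \subseteq E$ contains a super-stable set $K$.
If $e$ is $\succ_{\rH}$-minimal in a circuit $C \subseteq P(F)$ of $\bM_{\rH}$,
then $e \notin K$.
\end{lemma}
\begin{proof}
Let $f \in C - e$.
By \eqref{eq:key}, either $f \in K - e$, or $f$ lies in the closure of
$\{g \in K \mid g \succ_{\rH} f\}$ in $\bM_{\rH}$.
The latter set is contained in $K - e$ because $e \not\succ_{\rH} f$.
Hence $C - e \subseteq \cl_{\rH}(K - e)$, and (M2) and (M1) give
$e \in \cl_{\rH}(C - e) \subseteq \cl_{\rH}(K - e)$.
Since $K$ is independent in $\bM_{\rH}$, it cannot contain $e$.
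\end{proof}

\begin{lemma} \label{lemma:count}
Suppose that $F \subseteq E$ contains a super-stable set $K$, and that
$I := \Ch_{\rD}(F)$ belongs to $\cI_{\rH}$.
Then $I \in \cI_{\rD}$ and $P(F) \subseteq \cl_{\rH}(I)$.
\end{lemma}
\begin{proof}
We have $K \subseteq F \subseteq \cl_{\rD}(I)$ by Lemma~\ref{lemma:greedy}, and
$I \subseteq P(F) \subseteq \cl_{\rH}(K)$ by \eqref{eq:key}.
Since $K$ is independent in both matroids, (M1) yields
\begin{equation*}
|K| \le \rk_{\rD}(I) \le |I| = \rk_{\rH}(I) \le \rk_{\rH}(P(F)) \le |K|.
\end{equation*}
Thus $\rk_{\rD}(I) = |I|$ and $\rk_{\rH}(I) = \rk_{\rH}(P(F))$, which are the two
assertions.
\end{proof}

\begin{theorem} \label{theorem:main}
Algorithm~\ref{alg:main} runs in polynomial time.
It outputs a super-stable common independent set if one exists, and
\textbf{\upshape null} otherwise.
\end{theorem}
\begin{proof}
The running time was bounded in Section~\ref{section:algorithm}, and a set is output
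only after it has been checked.
So suppose that a super-stable set $K$ exists.
Let $F$ be the set at the end of the loop, and let $I := \Ch_{\rD}(F)$.
We must show that $I$ is a super-stable set.

By Lemma~\ref{lemma:delete}, every deletion preserves the inclusion $K \subseteq F$.
Since the loop has stopped,
\begin{equation} \label{eq:stop}
\text{no circuit $C \subseteq P(F)$ of $\bM_{\rH}$ has a
$\succ_{\rH}$-minimal element that lies in $I$.}
\end{equation}
In particular, $I$ contains no circuit of $\bM_{\rH}$, so $I \in \cI_{\rH}$.
Lemma~\ref{lemma:count} now gives $I \in \cI_{\rD}$ and $P(F) \subseteq \cl_{\rH}(I)$.

Let $e \in E \setminus I$.
If $e \notin P(F)$, then $e \in \dom_{\rD}(F) \subseteq \dom_{\rD}(I)$ by
Lemma~\ref{lemma:greedy}.
If $e \in P(F)$, then $e$ has a fundamental circuit
$C \subseteq I + e \subseteq P(F)$ in $\bM_{\rH}$.
By \eqref{eq:stop}, the only $\succ_{\rH}$-minimal element of $C$ is $e$.
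Hence $f \succ_{\rH} e$ for all $f \in C - e$, that is, $e \in \dom_{\rH}(I)$.
\end{proof}

\appendix

\section{Kamiyama's Algorithm} \label{appendix:original}

Theorem~1 of \cite{K22} is phrased as the correctness of a particular procedure,
Algorithm~4 of that paper.
We show that this form of the theorem also follows from our lemmas.
We work in the setting of \cite{K22}, and ``circuit'' and ``minimal'' refer to
$\bM_{\rH}$ and $\succ_{\rH}$.

The first subroutine of \cite{K22} keeps an element $e \in F$ exactly when $e$ is not
a loop after $\{f \in F \mid f \succ_{\rD} e\}$ is contracted in $\bM_{\rD}$.
It therefore returns our $\Ch_{\rD}(F)$.
The second subroutine inserts the elements of a set $X$ one at a time into an
initially empty set and, whenever a circuit appears, discards all minimal elements
of that circuit.
Its result $\Ch_{\rH}(X)$ belongs to $\cI_{\rH}$.
Write $F$ for the complement of the set of rejected elements.
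The procedure starts from $F = E$ and $I = \emptyset$, and performs the following
two phases as long as $I \neq \Ch_{\rD}(F)$.
\begin{description}
\item[(A)]
Set $X := \Ch_{\rD}(F)$ and $I := \Ch_{\rH}(X)$, and delete $X \setminus I$ from $F$.
Repeat this until $I = \Ch_{\rD}(F)$.
\item[(B)]
While some $b \in E \setminus F$ has a fundamental circuit for $I$ with a minimal
element other than $b$, delete all minimal elements of that circuit from $I$ and
from $F$.
\end{description}
It then outputs $I$ if $I \in \cI_{\rD}$ and $E \setminus F \subseteq \cl_{\rH}(I)$,
and \textbf{null} otherwise.

Throughout, $I \subseteq F$ and $I \in \cI_{\rH}$.
A step of (A) that deletes nothing ends that phase, every step of (B) shrinks $F$,
and a phase (B) with no steps ends the outer loop.
So there are $O(|E|)$ steps, and $I = \Ch_{\rD}(F)$ at the end.

Suppose that $I$ is output.
Then $F \setminus I \subseteq \dom_{\rD}(I)$ by Lemma~\ref{lemma:greedy}.
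Each $b \in E \setminus F$ has a fundamental circuit for $I$, and is its only minimal
element because (B) has stopped.
Hence $E \setminus F \subseteq \dom_{\rH}(I)$, and $I$ is a super-stable set.

Conversely, suppose that a super-stable set $K$ exists.
By \eqref{eq:monotone}, $P(F)$ can only grow, so it contains every set $X$ computed
so far.
These sets cover $I \cup (E \setminus F)$.
Thus each circuit used in (A) or (B) lies in the current $P(F)$, and
Lemma~\ref{lemma:delete} shows that $K \subseteq F$ throughout.
At the end, Lemma~\ref{lemma:count} gives $I \in \cI_{\rD}$ and
$E \setminus F \subseteq P(F) \subseteq \cl_{\rH}(I)$, so the procedure outputs $I$.

\end{document}
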